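\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\CDL}{\operatorname{CDL}}
\newcommand{\Thr}{\operatorname{Thr}}
\newcommand{\Step}{\operatorname{Step}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{\bf Minimax optimal online calibration for decision making via CUSUM charts of marked residuals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
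\maketitle

\begin{abstract}
An arbitrary binary sequence is forecast over $n$ rounds, and the forecasts are judged by their value to decision makers who rely on them. The minimax rates of the two main criteria of this kind were known only up to logarithmic factors. We determine both. The calibration decision loss, which bounds the swap regret of all agents with bounded losses at once, has minimax order $\sqrt n$. The best previous upper bound was $O(\sqrt n\log n)$, and our bound also holds uniformly over all time windows. For threshold calibration the minimax error is $\frac12\sqrt{n\log n}+O(\sqrt n)$. Hence step, proper and cutoff calibration all have order $\sqrt{n\log n}$, where only a lower bound of order $\sqrt n$ was known. One polynomial time forecaster attains all these rates. It is built from CUSUM statistics of marked residuals on an adaptively refined partition. We also obtain the optimal rate $\sqrt{n\log G}$ for the decision loss on $G$ overlapping groups.
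\end{abstract}

\section{Introduction}

Suppose that binary outcomes $Y_1,\dots,Y_n$ are revealed one at a time, and that a probability forecast $p_t$ must be announced before $Y_t$ is seen. No stochastic model is assumed, and the outcomes may be chosen by an opponent who knows the forecasting method. The forecasts are calibrated if the residuals $U_t=Y_t-p_t$ average out over the rounds with a common forecast, that is, if
\[
\sum_{p}\Big|\sum_{t=1}^nU_t\one\{p_t=p\}\Big|
\]
is small compared with $n$. Foster and Vohra (1998) showed that a randomized forecaster can achieve this against every opponent. However, the minimax value of this error exceeds $\sqrt n$ by a power of $n$; see Qiao and Valiant (2021), Dagan et al.\ (2025) and Dai and Fishelson (2026). A main reason to ask for calibration is that agents may then act as if the forecasts were the true probabilities. They could not have done much better by reinterpreting the forecasts, and the loss they anticipate is close to the loss they incur. Both guarantees are known to be cheaper than calibration itself. We ask for their exact price.

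For the first guarantee, Kleinberg et al.\ (2023) gave all agents external regret $O(\sqrt n)$ simultaneously. Roth and Shi (2024) treated the stronger swap regret, with bounds that depend on the number of actions. Hu and Wu (2024) removed this dependence. They introduced the calibration decision loss and proved the upper bound $O(\sqrt n\log n)$ for its expectation. The second guarantee is expressed by the proper calibration error of Okoroafor, Kleinberg and Kim (2025), which underlies their omniprediction algorithms. Up to constant factors it equals their threshold calibration error, the step calibration error of Qiao and Zhao (2025) and the cutoff calibration error of Rossellini et al.\ (2025). It is the Kolmogorov--Smirnov type statistic also discussed by Arrieta-Ibarra et al.\ (2022). Both Okoroafor, Kleinberg and Kim (2025) and Qiao and Zhao (2025) proved the upper bound $O(\sqrt{n\log n})$. To our knowledge these upper bounds have not been improved, and for both problems the best lower bound has been of order $\sqrt n$. For Lipschitz test functions in place of thresholds, Ji and Gu (2026) recently showed that $\sqrt n$ is the exact order.

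We close both gaps, and they close at opposite ends. The calibration decision loss has minimax order $\sqrt n$. Swap regret for all agents therefore costs no more, up to a constant, than external regret for one agent with two actions. For threshold calibration the factor $\sqrt{\log n}$ is necessary, and we find the leading constant.

Our starting point is an idea from change point analysis. Mohr and Neumeyer (2019) test the stability of a regression function by cumulating residuals over time and marking them by indicators of the covariate, in the manner of Stute (1997). The marks expose deviations that cancel in a plain cumulative sum, and the time index exposes deviations that cancel over the whole sample. We apply this combination with the forecast itself as the covariate. For the upper bounds, the forecaster runs CUSUM charts on marked residuals and chooses its forecasts so that no chart becomes large. For the lower bound, we construct outcomes whose conditional mean jumps at a hidden threshold. The jump is invisible to the unmarked sum, but no forecaster can remove it from the marked one.

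Several further tools come from earlier work. The CUSUM recursion is due to Page (1954). Choosing forecasts so that a test supermartingale does not grow is defensive forecasting (Vovk, Takemura and Shafer, 2005), and we justify it by the minimax argument of Hart (2022). The reduction of decision problems to thresholds goes back to Li et al.\ (2022), Kleinberg et al.\ (2023) and Hu and Wu (2024). Splitting a cell of width $w$ after about $w^{-2}$ visits is the zooming rule for bandits; see Slivkins (2014). Bins on several scales were used by Hu, Schneider and Wu (2026) for swap regret with convex losses, with bounds that contain logarithmic factors. Our opponent is based on the posterior median scheme of Horstein (1963) and Burnashev and Zigangirov (1974).

Section 2 introduces the protocol, the error measures and the forecaster. The minimax results are stated in section 3, and section 4 extends them to covariates. Section 5 deals with implementation, and section 6 concludes. All proofs are given in the appendix.

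\section{The model and the forecaster}

Throughout, $n\ge2$, logarithms are natural, $x_+=\max\{x,0\}$, and $c$ denotes an absolute constant that may change from line to line. We work in the following setting.

\begin{itemize}
\item[\textbf{(P)}] In round $t=1,\dots,n$ nature reveals a covariate $X_t$. The forecaster selects a distribution on $[0,1]$. Nature selects $Y_t\in\{0,1\}$, knowing this distribution and all earlier rounds. Then $p_t$ is drawn from the distribution and $Y_t$ is revealed. Nature is called \emph{oblivious} if its whole sequence is independent of the forecaster's randomization.
\item[\textbf{(D)}] A decision problem consists of a finite set $\cA$, a loss $\ell:\cA\times\{0,1\}\to[0,1]$ and a best response $a:[0,1]\to\cA$. This means that $a(p)$ minimizes $(1-p)\ell(\cdot,0)+p\ell(\cdot,1)$ for every $p$.
\item[\textbf{(G)}] $\cG$ is a class of $G$ functions of the covariate with values in $\{0,1\}$. It contains the constant function $1$, and $\kappa=\lceil\log(2G)\rceil$ satisfies $\kappa\le n$.
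\end{itemize}
Covariates play no role until section 4. Up to that point the reader may take $\cG=\{1\}$ and $\kappa=1$.

For a set $W\subset\{1,\dots,n\}$ of rounds, the \emph{calibration decision loss} is
\[
\CDL(W)=\sup\Big\{\sum_{t\in W}\ell(a(p_t),Y_t)-\sum_{t\in W}\ell(\psi(p_t),Y_t)\Big\},
\]
where the supremum is over all problems \textbf{(D)} and all maps $\psi:[0,1]\to\cA$. Taking $\psi$ to be a function of $a(p)$ shows that it dominates swap regret. The quantity $\CDL_n=\CDL(\{1,\dots,n\})$ is that of Hu and Wu (2024), without their normalization by $n$. We also consider its maximum over time windows,
\[
\CDL_n^*=\max_{1\le t_1\le t_2\le n}\CDL(\{t_1,\dots,t_2\}).
\]

For $z\in\R$ put $e_z(p)=2\cdot\one\{p\le z\}-1$. The \emph{sequential marked empirical process of residuals} and its signed version are
\[
S_t(z)=\sum_{\tau=1}^tU_\tau\one\{p_\tau\le z\},\qquad
V_t(z)=\sum_{\tau=1}^tU_\tau e_z(p_\tau)=2S_t(z)-S_t(1).
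\]
The \emph{step} and \emph{threshold calibration errors} are
\[
\Step_t=\sup_{z\in\R}|S_t(z)|,\qquad \Thr_t=\sup_{z\in\R}|V_t(z)|.
\]
They satisfy $\Step_t\le\Thr_t\le3\Step_t$. For any error measure we write $\val(\cdot)$ for the infimum over forecasters of the supremum over strategies of nature of its expectation.

\begin{Remark}\label{rem:proper}
On a finite set, every non-increasing function $h$ with values in $[-1,1]$ is a convex combination of the functions $e_z$. Hence $\Thr_n=\sup_h|\sum_tU_th(p_t)|$. In a problem \textbf{(D)} the function $h(p)=\ell(a(p),1)-\ell(a(p),0)$ is of this type, and $\sum_tU_th(p_t)$ is the incurred loss minus the anticipated loss. Thus $\Thr_n$ is the proper calibration error, up to the normalization of the losses. The cutoff calibration error uses indicators of intervals as marks and lies between $\Step_n$ and $2\Step_n$.
\end{Remark}

We now construct the forecaster. Let $J$ be the largest integer with $\kappa4^{J-1}\le n$, so that
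\begin{equation}\label{J}
n<\kappa4^J,\qquad 2^J\le2\sqrt{n/\kappa}.
\end{equation}
The forecaster maintains a partition of $[0,1]$ into closed dyadic intervals, called cells, and starts with the single cell $[0,1]$. A cell of level $j$ has width $w=2^{-j}$. A \emph{bin} is a pair $b=(I,p)$ consisting of a cell $I$ and one of its two endpoints $p$. In round $t$ the forecaster selects a bin $b_t=(I_t,p_t)$ whose cell belongs to the current partition, and announces $p_t$. As soon as a cell of level $j$ has been selected $\kappa4^j$ times, it is replaced by its two halves. Let $w_t$ be the width of $I_t$, and let $N_t(b)$ be the number of selections of $b$ up to round $t$.

By \eqref{J}, no level above $J$ occurs. At most $2n/(\kappa4^{j-1})$ cells of level $j\ge1$ are ever created. Consequently, for every history,
\begin{equation}\label{count}
N_t(b)\le\kappa w^{-2},\qquad \#\{\text{bins of level $j$ ever available}\}\le M_j:=4^{J-j+2}.
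\end{equation}

A \emph{chart} is a tuple $\gamma=(b,g,\sigma,k)$. Here $b$ is a bin, of level $j$ and width $w$ say, $g\in\cG$, $\sigma\in\{-1,1\}$ and $k\in\{1,\dots,M_j\}$. Its value is the CUSUM statistic of the marked residuals with allowance $2kw$,
\begin{equation}\label{chart}
C_t(\gamma)=\max_{0\le r\le t}\sum_{\tau=r+1}^tg(X_\tau)\one\{b_\tau=b\}(\sigma U_\tau-2kw).
\end{equation}
It starts at zero and obeys Page's recursion
\[
C_t(\gamma)=\big(C_{t-1}(\gamma)+g(X_t)\one\{b_t=b\}(\sigma U_t-2kw)\big)_+.
\]
With $\varphi(x)=e^x-1-x$ and $\omega_j=2^{j-J-2}/(GM_j^2)$, we combine the charts into
\begin{equation}\label{A}
A_t=1+\sum_\gamma\omega_j\Big(\frac{\varphi(8kwC_t(\gamma))}{24k^2\kappa}-\frac{w^2N_t(b)}{\kappa}\Big).
\end{equation}
Bins that have never been selected contribute zero to this sum. For $z,\lambda\in\R$ define further
\begin{equation}\label{E}
\cE_t(z,\lambda)=\exp\Big(\lambda V_t(z)-\sum_{\tau=1}^t\Big(\frac{\lambda^2(1+w_\tau^2)}8+|\lambda|w_\tau\one\{z\in I_\tau\}\Big)\Big).
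\end{equation}
Let $\cZ=\{(m+\frac12)2^{-J}:m=-1,0,\dots,2^J\}$ and $\lambda_n=2\sqrt{(\log n)/n}$. Let $B_t$ be the average of the $2|\cZ|$ numbers $\cE_t(z,\pm\lambda_n)$, $z\in\cZ$, and let $B_t'$ be the average of the two numbers $\cE_t(2,\pm n^{-1/2})$. Finally put
\[
\Phi_t=(A_t+B_t+B_t')/3,\qquad \Phi_0=1.
\]
Given the past and $X_t$, let $\Phi_t[b,y]$ be the value that $\Phi_t$ would take if $b_t=b$ and $Y_t=y$. The \emph{CUSUM forecaster} draws $b_t$ from a distribution $\pi_t$ on the available bins that minimizes
\begin{equation}\label{rule}
\max_{y\in\{0,1\}}\sum_b\pi(b)\Phi_t[b,y].
\end{equation}

\section{Minimax results}

Lemma \ref{neutral} in the appendix shows that $\Phi_t$ is a non-negative supermartingale, whatever nature does. Hence
\[
\Lambda=\log\max_{0\le t\le n}\Phi_t\ \ge0
\]
satisfies $P(\Lambda\ge u)\le e^{-u}$ for all $u\ge0$, and $E[\Lambda]\le1$. By Lemma \ref{reduction}, the decision loss is controlled by sums of the form
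\[
\sum_{b=(I,p)}\big(|R_b|-N_b|z-p|\big)_+,
\]
where $R_b$ is the residual sum and $N_b$ the number of rounds in bin $b$. A bin at distance about $kw$ from $z$ contributes at most the value of a chart with allowance $2kw$. Up to the logarithm of the number of charts, this value is of order $1/(kw)$. On a fixed grid with $w\approx n^{-1/2}$, both this logarithm and the sum over $k$ would be of order $\log n$. The adaptive partition has only $M_j$ bins of level $j$. Both logarithms are then of order $1+J-j$, and they are absorbed when the factors $1/w=2^j$ are summed over the levels. This leads to the first part of the following theorem.

\begin{Theorem}\label{upper}
Let $\cG=\{1\}$. Against every strategy of nature the CUSUM forecaster satisfies

{\bf (i)} $\CDL_n^*\le c\sqrt n\,(1+\Lambda)$,

{\bf (ii)} $\max_{t\le n}\Thr_t\le\frac12\sqrt{n\log n}+c\sqrt n\,(1+\Lambda)$ and $\max_{t\le n}\Step_t\le\frac14\sqrt{n\log n}+c\sqrt n\,(1+\Lambda)$.
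\end{Theorem}

We turn to the lower bound. For large $n$ put
\[
\ep=\tfrac12\sqrt{(\log n)/n},\qquad\delta=1/\log n.
\]
Nature draws a hidden threshold $\zeta$ uniformly from $[\frac12-\frac\delta2,\frac12+\frac\delta2]$. Let $q_t$ be the median of the conditional distribution of $\zeta$ given $Y_1,\dots,Y_{t-1}$, and let
\begin{equation}\label{nature}
P(Y_t=1\mid\zeta,Y_1,\dots,Y_{t-1})=q_t+\ep\sgn(\zeta-q_t).
\end{equation}
Because $q_t$ is a median, the jump averages out and $P(Y_t=1\mid Y_1,\dots,Y_{t-1})=q_t$. The mark $e_\zeta$ nevertheless detects it. A forecast close to $q_t$ adds about $\ep$ to the expectation of $V_t(\zeta)$, and a forecast far from $q_t$ adds at least as much. The forecaster can escape only once $\zeta$ has been located to within $\ep$. By Lemma \ref{spread}, this takes almost all $n$ rounds.

\begin{Theorem}\label{lower}
For every $n\ge2$ there is an oblivious strategy of nature against which every forecaster satisfies
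\[
E[\Thr_n]\ge\tfrac12\sqrt{n\log n}-c\sqrt n.
\]
\end{Theorem}

Combining the two theorems with the familiar lower bound from fair coin tosses gives the minimax rates.

\begin{Corollary}\label{minimax}
For all $n\ge2$,
\begin{gather*}
\sqrt{n/8}\le\val(\CDL_n)\le\val(\CDL_n^*)\le c\sqrt n,\\
\big|\val(\Thr_n)-\tfrac12\sqrt{n\log n}\big|\le c\sqrt n,\\
\tfrac16\sqrt{n\log n}-c\sqrt n\le\val(\Step_n)\le\tfrac14\sqrt{n\log n}+c\sqrt n.
\end{gather*}
The same bounds hold if nature is required to be oblivious. The proper and cutoff calibration errors have minimax order $\sqrt{n\log n}$.
\end{Corollary}

\begin{Remark}
Under \eqref{nature} the forecast $p_t=q_t$ is the true conditional mean, and its residuals are bounded martingale differences. The unmarked sum $S_n(1)$ is then $O_P(\sqrt n)$, whereas $V_n(\zeta)=\ep n+O_P(\sqrt n)$. It is known that adaptively chosen covariates can inflate a martingale indexed by thresholds; see Ben-David, P\'al and Shalev-Shwartz (2009), Rakhlin, Sridharan and Tewari (2015) and Qiao and Zhao (2025). Those arguments concern a prescribed covariate sequence or a truthful forecaster. In the present problem the forecaster chooses the covariate, and it can bias its forecasts to cancel earlier residuals. Theorem \ref{lower} shows that this freedom does not help to first order.
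\end{Remark}

\section{Covariates and the case of overlapping groups}

An agent may be active only in certain rounds, for instance those concerning one subpopulation. The marks $g(X_t)$ in \eqref{chart} cover this situation. Define
\[
\CDL_n^*(\cG)=\max_{g\in\cG}\ \max_{1\le t_1\le t_2\le n}\CDL\big(\{t:t_1\le t\le t_2,\ g(X_t)=1\}\big).
\]

\begin{Theorem}\label{groups}
{\bf (i)} Under \textbf{(G)} and against every strategy of nature, the CUSUM forecaster satisfies
\[
\CDL_n^*(\cG)\le c\sqrt{n/\kappa}\,(\kappa+\Lambda).
\]
In particular $E[\CDL_n^*(\cG)]\le c\sqrt{n\log(2G)}$. The bounds of Theorem \ref{upper}(ii) hold with $1+\Lambda$ replaced by $\sqrt\kappa+\Lambda$.

{\bf (ii)} For every integer $1\le m\le n$ there are a class $\cG$ with $G=2^m$ and an oblivious strategy of nature against which every forecaster has $E[\CDL_n^*(\cG)]\ge\sqrt{nm}/8$.
\end{Theorem}

Now let $\cH$ be a finite non-empty class of $\{0,1\}$-valued functions of the covariate. Let $\cG$ consist of $1$ and of $h$ and $1-h$ for $h\in\cH$. Splitting the rounds according to the value of $h(X_t)$ yields an omniprediction guarantee. If $\kappa>n$ the bound below is trivial.

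\begin{Corollary}
There is a forecaster such that, against every strategy of nature,
\[
E\Big[\sup\sum_{t=1}^n\big(\ell(a(p_t),Y_t)-\ell(\psi(p_t,h(X_t)),Y_t)\big)\Big]\le c\sqrt{n\log(2|\cH|)}.
\]
The supremum is over all problems \textbf{(D)}, all $h\in\cH$ and all $\psi:[0,1]\times\{0,1\}\to\cA$.
\end{Corollary}

The corresponding bounds of Okoroafor, Kleinberg and Kim (2025) contain logarithmic factors in $n$. They also apply to real-valued classes, which we do not treat.

\section{Finite sample properties}

All bounds above are non-asymptotic, but we have not optimized the constant $c$. There are at most $2^{j+1}$ bins of level $j$, and hence $O(G4^J)=O(Gn)$ charts in total. The numbers $\Phi_t[b,y]$ can therefore be computed with $O(Gn)$ arithmetic operations and evaluations of the exponential function. Problem \eqref{rule} is a matrix game with two columns, so it has a solution supported on at most two bins. Checking all pairs takes $O(n)$ further operations per round.

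The horizon need not be known. Both $\CDL$ and $\Thr$ are subadditive over disjoint blocks of rounds. Restarting the forecaster on blocks of lengths $2,4,8,\dots$ thus preserves the orders of the expected errors, although not the leading constants.

The upper bounds also hold for outcomes in $[0,1]$, with losses extended to be affine in the outcome. Indeed, $\Phi_t[b,y]$ is convex in $y$, so the maximum in \eqref{rule} does not change when $y$ ranges over $[0,1]$.

\section{Concluding remarks}

We have determined the minimax rates of the two main decision-theoretic calibration errors for binary outcomes. Simultaneous swap regret for all agents is possible at rate $\sqrt n$, uniformly over time windows. Accurate anticipation of the losses costs an additional factor $\sqrt{\log n}$. A single forecaster, driven by cumulative sums of marked residuals, is optimal for both purposes.

The leading constant is identified only for threshold calibration. For step calibration our bounds leave it between $1/6$ and $1/4$. The decision loss for three or more outcomes is not covered, because the counting argument in the proof of Theorem \ref{groups}(i) is one-dimensional.

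\appendix

\section{Proofs and derivations}

Subsection \ref{aux} states three lemmata. The theorems are derived from them in subsection \ref{main}, and the lemmata are proved in subsection \ref{lemproofs}. Besides the minimax theorem for matrix games we use three standard inequalities.
\begin{itemize}
\item Hoeffding's lemma: if $\xi$ takes values in an interval of length $L$, then $E[e^{\lambda\xi}]\le\exp(\lambda E[\xi]+\lambda^2L^2/8)$ for all $\lambda\in\R$.
\item Ville's inequality: a non-negative supermartingale that starts at $1$ ever reaches $e^u$ with probability at most $e^{-u}$.
\item Khintchine's inequality with the constant of Szarek (1976): if $\xi$ is binomial with parameters $N$ and $1/2$, then $E|\xi-N/2|\ge\sqrt{N/8}$.
\end{itemize}

\subsection{Auxiliary results}\label{aux}

\begin{Lemma}\label{neutral}
Assume \textbf{(G)}. For every history,
\begin{equation}\label{Alower}
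A_t\ge\sum_\gamma\omega_j\frac{\varphi(8kwC_t(\gamma))}{24k^2\kappa}\ge0.
\end{equation}
For the CUSUM forecaster and every strategy of nature, $(\Phi_t)$ is a non-negative supermartingale. In particular $P(\Lambda\ge u)\le e^{-u}$ for all $u\ge0$.
\end{Lemma}

\begin{Lemma}\label{reduction}
For $W\subset\{1,\dots,n\}$ and a bin $b$, let $N_b$ be the number of $t\in W$ with $b_t=b$, and let $R_b$ be the sum of $U_t$ over these rounds. Then
\[
\CDL(W)\le2\sup_{z\in[0,1]}\sum_{b=(I,p)}\big(|R_b|-N_b|z-p|\big)_+.
\]
\end{Lemma}

\begin{Lemma}\label{spread}
There is an absolute constant $n_0$ such that for $n\ge n_0$ the model \eqref{nature} is well defined, the conditional distribution of $\zeta$ given $Y_1,\dots,Y_t$ has a density for every $t$, and
\[
\sum_{t=1}^nP(|\zeta-q_t|\le\ep)\le\frac{cn}{\sqrt{\log n}}.
\]
\end{Lemma}

\subsection{Proofs of the main results}\label{main}

Theorem \ref{upper} is the case $\kappa=1$ of Theorem \ref{groups}(i), so we prove the latter.

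\begin{proof}[Proof of Theorem \ref{groups}(i)]
We begin with the decision loss. Since $A_t\le3e^\Lambda$ and $k\le M_j$, inequality \eqref{Alower} shows that every chart of level $j$ satisfies
\[
\varphi(8kwC_t(\gamma))\le\frac{72k^2\kappa e^\Lambda}{\omega_j}\le288\,\kappa G\,2^{J-j}M_j^4e^\Lambda
\]
for all $t\le n$. Now $\varphi(x)\ge e^x/2$ for $x\ge2$, and $\log(\kappa G)\le2\kappa$. It follows that
\begin{equation}\label{chartbound}
C_t(\gamma)\le\frac{L_j}{kw},\qquad L_j=c\,(\kappa+J-j+\Lambda).
\end{equation}

Fix $g\in\cG$, $t_1\le t_2$ and $z\in[0,1]$. Let $R_b$ and $N_b$ refer to $W=\{t:t_1\le t\le t_2,\ g(X_t)=1\}$. Take $t=t_2$ and $r=t_1-1$ in \eqref{chart}, and let $\sigma$ be a sign with $\sigma R_b=|R_b|$. Then \eqref{chartbound} gives, for every bin of level $j$,
\begin{equation}\label{binbound}
|R_b|-2kwN_b\le\frac{L_j}{kw},\qquad k=1,\dots,M_j.
\end{equation}

Order the selected bins of level $j$ by the distance of their forecast from $z$, and let $d_r$ be the $r$th smallest distance. By \eqref{count} we have $r\le M_j$. The interval $[z-d_r,z+d_r]$ contains at most $2d_r/w+1$ multiples of $w$, and each of them is the forecast of at most two bins of level $j$. Hence $d_r\ge(r-2)w/4$.

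For $r\ge10$ choose $k=\lfloor(r-2)/8\rfloor$. Then $1\le k\le M_j$, $2kw\le d_r$ and $k\ge r/18$. By \eqref{binbound}, the $r$th bin satisfies
\[
(|R_b|-N_bd_r)_+\le\frac{18L_j}{rw}.
\]
For $r\le9$ we use \eqref{binbound} with $k=1$, together with $N_b\le\kappa w^{-2}$, and obtain $|R_b|\le(L_j+2\kappa)/w$. Writing $i=J-j$, the total contribution of level $j$ is therefore at most
\[
2^j\big(9L_j+18\kappa+18L_j\log M_j\big)\le c\,2^{J-i}(1+i)(\kappa+i+\Lambda).
\]
The sum over $i\ge0$ is at most $c\,2^J(\kappa+\Lambda)$. This bound does not depend on $g$, $t_1$, $t_2$ or $z$. Lemma \ref{reduction} and \eqref{J} now give $\CDL_n^*(\cG)\le c\sqrt{n/\kappa}\,(\kappa+\Lambda)$.

Next we consider the threshold error. All forecasts are multiples of $2^{-J}$, so $\Thr_t=\max_{z\in\cZ}|V_t(z)|$. There are fewer than $2^{J+1}$ cells altogether, and a cell of width $w$ is selected at most $\kappa w^{-2}$ times. A point $z\in\cZ$ lies in at most one cell of each level. Thus, by \eqref{J},
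\[
\sum_{\tau\le n}w_\tau^2\le\kappa2^{J+1}\le4\sqrt{n\kappa},\qquad
\sum_{\tau\le n}w_\tau\one\{z\in I_\tau\}\le\sum_{j=0}^J\kappa2^j\le4\sqrt{n\kappa}.
\]
Moreover $\cE_t(z,\pm\lambda_n)\le6|\cZ|e^\Lambda$ and $|\cZ|\le4\sqrt n$. Taking logarithms in \eqref{E} yields
\[
|V_t(z)|\le\frac{\frac12\log n+\log24+\Lambda}{\lambda_n}+\frac{\lambda_n(n+4\sqrt{n\kappa})}8+4\sqrt{n\kappa}.
\]
Each of $(\log n)/(2\lambda_n)$ and $\lambda_nn/8$ equals $\frac14\sqrt{n\log n}$. The remaining terms are at most $c\sqrt n(\sqrt\kappa+\Lambda)$, which proves the bound for $\Thr_t$.

In the same way, $\cE_t(2,\pm n^{-1/2})\le6e^\Lambda$ gives $|S_t(1)|=|V_t(2)|\le c\sqrt n(\sqrt\kappa+\Lambda)$. The bound for $\Step_t$ follows from $S_t(z)=(V_t(z)+S_t(1))/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For $n<n_0$ the claim is trivial once $c$ is large enough. Let $n\ge n_0$ and let nature follow \eqref{nature}. The forecaster's randomization is independent of $(\zeta,Y_1,\dots,Y_n)$. By conditioning on it, we may assume that $p_t$ is a function of $Y_1,\dots,Y_{t-1}$.

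Let $E_t$ and $P_t$ denote expectation and probability given $Y_1,\dots,Y_{t-1}$. Let $\mu_t\in[0,\frac12]$ be the $P_t$-probability that $\zeta$ lies between $p_t$ and $q_t$. Since $q_t$ is the median of a continuous distribution,
\[
(q_t-p_t)E_t[e_\zeta(p_t)]=2\mu_t|q_t-p_t|,\qquad
E_t[\sgn(\zeta-q_t)e_\zeta(p_t)]=1-2\mu_t.
\]
Together with \eqref{nature} this gives
\begin{align*}
E_t[U_te_\zeta(p_t)]
&=E_t\big[(q_t-p_t+\ep\sgn(\zeta-q_t))\,e_\zeta(p_t)\big]\\
&=\ep+2\mu_t\big(|q_t-p_t|-\ep\big).
\end{align*}
If $|q_t-p_t|\ge\ep$, the right hand side is at least $\ep$. Otherwise $\mu_t\le P_t(|\zeta-q_t|\le\ep)$. In both cases
\[
E_t[U_te_\zeta(p_t)]\ge\ep-2\ep P_t(|\zeta-q_t|\le\ep).
\]
Summing over $t$ and applying Lemma \ref{spread}, we obtain
\[
E[\Thr_n]\ge E[V_n(\zeta)]\ge\ep n-\frac{c\,\ep n}{\sqrt{\log n}}\ge\tfrac12\sqrt{n\log n}-c\sqrt n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}(ii) and Corollary \ref{minimax}]
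Let the $Y_t$ be independent fair coin tosses, let $\cA=\{0,1\}$ and $\ell(v,y)=\one\{v\ne y\}$. Divide the rounds into $m$ blocks, each of length at least $\lfloor n/m\rfloor\ge n/(2m)$. For $v\in\{0,1\}$ put
\[
D_{r,v}=\sum_{t\text{ in block }r}\big(\ell(a(p_t),Y_t)-\ell(v,Y_t)\big).
\]
In a block of length $N$ the agent has expected loss $N/2$. The better constant action has loss $N/2-|\xi-N/2|$, where $\xi$ is the number of ones in the block. Hence $E[\max_vD_{r,v}]\ge\sqrt{N/8}$.

For $m=1$ this shows $E[\CDL_n]\ge\sqrt{n/8}$. The other assertions of Corollary \ref{minimax} follow from Theorems \ref{upper} and \ref{lower}, the inequalities $E[\Lambda]\le1$ and $\Thr_n\le3\Step_n$, and Remark \ref{rem:proper}.

For general $m$, let $X_t$ be the index of the block containing $t$, and let $\cG$ consist of the indicators of all $2^m$ sets of indices. Selecting the blocks with $D_{r,v}>0$ shows that $\CDL_n^*(\cG)\ge\sum_r(D_{r,v})_+$ for both values of $v$. Therefore
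\[
2E[\CDL_n^*(\cG)]\ge\sum_{r=1}^mE[\max_vD_{r,v}]\ge m\sqrt{n/(16m)}=\sqrt{nm}/4.\qedhere
\]
\end{proof}

\subsection{Proofs of the lemmata}\label{lemproofs}

\begin{proof}[Proof of Lemma \ref{neutral}]
By \eqref{count}, at most $2GM_j^2$ charts of level $j$ belong to bins that have been selected, and $w^2N_t(b)/\kappa\le1$ for each of them. The negative terms in \eqref{A} thus sum in absolute value to at most $\sum_{j=0}^J2^{j-J-1}<1$. Since $\varphi\ge0$, this proves \eqref{Alower}, and hence $\Phi_t\ge0$.

Fix the past, $X_t$ and a number $q\in[0,1]$. Choose a current cell $I$ that contains $q$, and let $w$ be its width. Let $p$ be a random endpoint of $I$ with $E[p]=q$, and let $Y$ be Bernoulli with mean $q$ and independent of $p$. We claim that
\begin{equation}\label{ref}
E\big[\Phi_t[(I,p),Y]\big]\le\Phi_{t-1}.
\end{equation}

First consider $A_t$, conditionally on $p$. Only the terms of the bin $b=(I,p)$ change. Take a chart of this bin with $g(X_t)=1$ and current value $C$. Put $\xi=\sigma(Y-p)-2kw$ and $\lambda=8kw$. Since $|q-p|\le w$,
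\[
-3kw\le E[\xi\mid p]\le-kw.
\]
Hoeffding's lemma gives $E[e^{\lambda\xi}\mid p]\le\exp(-\lambda kw+\lambda^2/8)=1$. As $\varphi(x_+)\le\varphi(x)$ for all $x$, we obtain
\begin{align*}
E\big[\varphi(\lambda(C+\xi)_+)\mid p\big]
&\le e^{\lambda C}-1-\lambda C-\lambda E[\xi\mid p]\\
&\le\varphi(\lambda C)+24k^2w^2.
\end{align*}
The first term in the bracket of \eqref{A} thus increases by at most $w^2/\kappa$ in expectation. This is offset by the increase of $N_t(b)$ by one. If $g(X_t)=0$, the bracket decreases. So $A_t$ does not increase in expectation.

Next consider $\cE_t(z,\lambda)$ for arbitrary $z$ and $\lambda$, and write $Y-p=(Y-q)+(q-p)$. If $z\notin I$, then $e_z(p)$ is not random. The two summands are independent and centered, with ranges of lengths $1$ and $w$. Hence
\[
E\big[e^{\lambda e_z(p)(Y-p)}\big]\le e^{\lambda^2(1+w^2)/8}.
\]
If $z\in I$, we condition on $p$ and use $|q-p|\le w$ to get the bound $e^{\lambda^2/8+|\lambda|w}$. In both cases $\cE_t(z,\lambda)$ does not increase in expectation. This proves \eqref{ref}.

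By \eqref{ref}, for every distribution of $y$ there is a distribution of $b$ for which the mean of $\Phi_t[b,y]$ is at most $\Phi_{t-1}$. By the minimax theorem, the minimum of \eqref{rule} is then at most $\Phi_{t-1}$. Given the past, $X_t$ and $Y_t$, the bin $b_t$ has distribution $\pi_t$. So $(\Phi_t)$ is a supermartingale, and Ville's inequality gives the tail bound for $\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reduction}]
Fix a problem \textbf{(D)} and define
\[
H(x)=\min_{v\in\cA}\{(1-x)\ell(v,0)+x\ell(v,1)\},\qquad x\in\R.
\]
This function is concave and piecewise affine, with slopes in $[-1,1]$. Thus $\nu=-H''$ is a non-negative measure of total mass at most $2$.

Consider a bin $b=(I,p)$ with $N_b>0$. Its mean outcome is $\bar y=p+R_b/N_b\in[0,1]$. Let $h(x)=(1-x)\ell(a(p),0)+x\ell(a(p),1)$. In the rounds of this bin the agent's loss is $N_bh(\bar y)$, and the loss of any fixed action is at least $N_bH(\bar y)$. The affine function $h$ dominates $H$ and equals $H$ at $p$. Its slope is therefore at most $H'(p-)$. If $\bar y\ge p$, then
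\[
H(\bar y)=H(p)+H'(p-)(\bar y-p)-\int_{[p,\bar y]}(\bar y-z)\,d\nu(z),
\]
and consequently
\[
N_b\big(h(\bar y)-H(\bar y)\big)\le\int_{[p,\bar y]}N_b(\bar y-z)\,d\nu(z)\le\int_{[0,1]}\big(|R_b|-N_b|z-p|\big)_+\,d\nu(z).
\]
The case $\bar y<p$ is symmetric. Every map $\psi$ prescribes a fixed action in each bin. Summing over the bins and using $\nu([0,1])\le2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{spread}]
Let $n$ be so large that $\delta\le1/4$ and $\ep\le1/8$. Let $f_0=1/\delta$ on $[\frac12-\frac\delta2,\frac12+\frac\delta2]$. Recursively, let $q_t$ be the median of $f_{t-1}$ and put
\[
f_t(z)=f_{t-1}(z)\Big(1+\ep\sgn(z-q_t)\frac{Y_t-q_t}{q_t(1-q_t)}\Big).
\]
We have $q_t\in[3/8,5/8]$, so the factor in brackets lies in $[2/3,4/3]$. As $q_t$ is the median, $f_t$ is again a positive probability density on the same interval. By induction and Bayes' formula, $f_t$ is the conditional density of $\zeta$ given $Y_1,\dots,Y_t$. In particular \eqref{nature} is well defined.

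Write
\[
\log(\delta f_t(\zeta))=\sum_{\tau=1}^t\log(1+x_\tau),\qquad
x_\tau=\ep\sgn(\zeta-q_\tau)\frac{Y_\tau-q_\tau}{q_\tau(1-q_\tau)}.
\]
Here $|x_\tau|\le8\ep/3$. Given $\zeta,Y_1,\dots,Y_{\tau-1}$, the variable $x_\tau$ has mean $v_\tau=\ep^2/(q_\tau(1-q_\tau))$ and second moment $v_\tau+O(\ep^3)$. The conditional mean of $\log(1+x_\tau)$ is therefore
\[
v_\tau/2+O(\ep^3)=2\ep^2+O(\ep^2\delta^2+\ep^3),
\]
with absolute constants. Since $2\ep^2=(\log n)/(2n)$ and $n(\ep^2\delta^2+\ep^3)\le c$, we obtain
\begin{equation}\label{loglik}
\log(\delta f_t(\zeta))\le\frac t{2n}\log n+c+Q_t,\qquad 0\le t\le n.
\end{equation}
Here $(Q_t)$ is a centered martingale with increments bounded by $c\ep$, so that $E[Q_t^2]\le c\log n$.

Put $K=1/(\ep\log n)$. Splitting the integral according to whether $f_t\le K$ or not gives, for $0\le t<n$,
\[
P(|\zeta-q_{t+1}|\le\ep)=E\Big[\int_{q_{t+1}-\ep}^{q_{t+1}+\ep}f_t(z)\,dz\Big]\le\frac2{\log n}+P(f_t(\zeta)>K).
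\]
We have $\log(\delta K)\ge\frac12\log n-3\log\log n$. Let $r=n-t$ and suppose that $r\ge n/\sqrt{\log n}$. By \eqref{loglik}, the event $f_t(\zeta)>K$ implies
\[
Q_t>\frac r{2n}\log n-3\log\log n-c\ge\frac r{4n}\log n,
\]
provided that $n\ge n_0$. By Chebyshev's inequality its probability is at most $cn^2/(r^2\log n)$. For the remaining values of $r$ we bound the probability by one. Altogether,
\[
\sum_{t=1}^nP(|\zeta-q_t|\le\ep)\le\frac{2n}{\log n}+\frac n{\sqrt{\log n}}+\frac{cn^2}{\log n}\sum_{r\ge n/\sqrt{\log n}}\frac1{r^2}\le\frac{cn}{\sqrt{\log n}}.\qedhere
\]
\end{proof}

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

Arrieta-Ibarra, I., Gujral, P., Tannen, J., Tygert, M. and Xu, C. (2022). Metrics of calibration for probabilistic predictions. \emph{J. Mach. Learn. Res.}, 23.

Ben-David, S., P\'al, D. and Shalev-Shwartz, S. (2009). Agnostic online learning. In \emph{Conference on Learning Theory}.

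Burnashev, M. V. and Zigangirov, K. Sh. (1974). An interval estimation problem for controlled observations. \emph{Probl. Inf. Transm.}, 10.

Dagan, Y., Daskalakis, C., Fishelson, M., Golowich, N., Kleinberg, R. and Okoroafor, P. (2025). Breaking the $T^{2/3}$ barrier for sequential calibration. In \emph{Symposium on Theory of Computing}.

Dai, E. and Fishelson, M. (2026). Explicit asymptotic bounds for sequential calibration beyond $T^{2/3}$. arXiv:2610.07623.

Foster, D. P. and Vohra, R. V. (1998). Asymptotic calibration. \emph{Biometrika}, 85:379--390.

Hart, S. (2022). Calibrated forecasts: the minimax proof. Preprint.

Horstein, M. (1963). Sequential transmission using noiseless feedback. \emph{IEEE Trans. Inform. Theory}, 9:136--143.

Hu, L., Schneider, J. and Wu, Y. (2026). Near-optimal swap regret minimization for convex losses. arXiv:2602.08862.

Hu, L. and Wu, Y. (2024). Predict to minimize swap regret for all payoff-bounded tasks. In \emph{Symposium on Foundations of Computer Science}. Also circulated as ``Calibration error for decision making''.

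Ji, K. and Gu, Q. (2026). A matching lower bound for online smooth calibration. arXiv:2611.16097.

Kleinberg, R., Paes Leme, R., Schneider, J. and Teng, Y. (2023). U-calibration: forecasting for an unknown agent. In \emph{Conference on Learning Theory}.

Li, Y., Hartline, J. D., Shan, L. and Wu, Y. (2022). Optimization of scoring rules. In \emph{Conference on Economics and Computation}.

Mohr, M. and Neumeyer, N. (2019). Consistent nonparametric change point detection combining CUSUM and marked empirical processes. arXiv:1901.08491.

Okoroafor, P., Kleinberg, R. and Kim, M. P. (2025). Near-optimal algorithms for omniprediction. In \emph{Symposium on Foundations of Computer Science}.

Page, E. S. (1954). Continuous inspection schemes. \emph{Biometrika}, 41:100--115.

Qiao, M. and Valiant, G. (2021). Stronger calibration lower bounds via sidestepping. In \emph{Symposium on Theory of Computing}.

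Qiao, M. and Zhao, E. (2025). Truthfulness of decision-theoretic calibration measures. In \emph{Conference on Learning Theory}.

Rakhlin, A., Sridharan, K. and Tewari, A. (2015). Sequential complexities and uniform martingale laws of large numbers. \emph{Probab. Theory Related Fields}, 161:111--153.

Rossellini, R., Soloff, J. A., Barber, R. F., Ren, Z. and Willett, R. (2025). Can a calibration metric be both testable and actionable? In \emph{Conference on Learning Theory}.

Roth, A. and Shi, M. (2024). Forecasting for swap regret for all downstream agents. In \emph{Conference on Economics and Computation}.

Slivkins, A. (2014). Contextual bandits with similarity information. \emph{J. Mach. Learn. Res.}, 15:2533--2568.

Stute, W. (1997). Nonparametric model checks for regression. \emph{Ann. Statist.}, 25:613--641.

Szarek, S. J. (1976). On the best constants in the Khinchin inequality. \emph{Studia Math.}, 58:197--208.

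Vovk, V., Takemura, A. and Shafer, G. (2005). Defensive forecasting. In \emph{Workshop on Artificial Intelligence and Statistics}.

\endgroup

\end{document}
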